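\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\I}[1]{\mathbf{1}_{[#1]}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for the non-local Fisher-KPP equation]{Short proofs for the non-local Fisher-KPP equation and branching Brownian motion with decay of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry, Berestycki and Penington proved two main results about the equation
\[
\partial_t u=\tfrac12\Delta u+u(1-\phi\ast u).
\]
Its solutions converge to $1$ behind the front when $\phi$ is narrow enough, and it is the hydrodynamic limit of branching Brownian motion with decay of mass. We give a short proof of each result, under weaker hypotheses. The first comes from a Liouville theorem, proved by averaging the equation along a Brownian motion started at an extremum. The second comes from trapping the mass density between two sums of independent random variables.
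\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The non-local Fisher-KPP equation}

Let $0\le u_0\in L^\infty(\R)$ and $\mu>0$, and let $u$ solve
\begin{equation}\label{pde}
\begin{cases}
\partial_t u=\tfrac12\Delta u+u(1-\phi_\mu\ast u), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R.
\end{cases}
\end{equation}
Here $\phi_\mu(x)=\mu^{-1/2}\phi(\mu^{-1/2}x)$, and $\phi$ is an \emph{interaction kernel}: a probability density such that $\phi\ge\sigma$ a.e.\ on $(-\sigma,\sigma)$ for some $\sigma>0$. The solution is classical for $t>0$, and $0\le u(t,x)\le e^t\|u_0\|_\infty$ (see \cite[Section 3]{HR}). The following is known about its behaviour at large times.

\begin{itemize}
\item \emph{Boundedness and spreading.} Hamel and Ryzhik \cite[Theorems 1.2 and 1.3]{HR} proved that for every interaction kernel, every $\mu>0$ and every $u_0\not\equiv0$,
\begin{equation}\label{HR1}
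\sup_{t>0,\,x\in\R}u(t,x)<\infty
\quad\text{and}\quad
\liminf_{t\to\infty}\inf_{|x|\le ct}u(t,x)>0\ \text{ for }0\le c<\sqrt2 .
\end{equation}
If $u_0$ has compact support, they also proved that
\begin{equation}\label{HR2}
\lim_{t\to\infty}\sup_{|x|\ge ct}u(t,x)=0\ \text{ for }c>\sqrt2 .
\end{equation}
(We have rescaled space by $\sqrt2$ to match \eqref{pde}.)

\item \emph{Steady states.} For small $\mu$, the only positive bounded steady state is $1$, under some regularity and moment assumptions on $\phi$ \cite{BNPR}. For large $\mu$ there can be non-constant periodic ones \cite{HR}.

\item \emph{Convergence to $1$.} Let $Q=\inf\{r\ge1:\int_{|x|\ge r}\phi\le\sigma^2/e^8\}$. Addario-Berry, Berestycki and Penington \cite[Theorem 1.2]{ABP} showed that $u\to1$ behind the front when $\mu\le10^{-9}\sigma^2/Q^2$. Convergence has also been proved on bounded domains for positive definite kernels \cite{Pou}, and for certain solutions assumed to stay below $1$ \cite{LCS}.
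\end{itemize}

Our first result is the convergence theorem of \cite{ABP}, for a larger range of $\mu$.

\begin{thm}[Convergence behind the front]\label{thm:front}
Let $\phi$ be an interaction kernel, and let $\mu>0$ be such that
\begin{equation}\label{narrow}
\int_{|x|\le1/10}\phi_\mu(x)\,dx\ge\frac9{10}.
\end{equation}
Then for every non-zero $0\le u_0\in L^\infty(\R)$ and every $c\in(0,\sqrt2)$,
\[
\lim_{t\to\infty}\sup_{|x|\le ct}|u(t,x)-1|=0 .
\]
If $u_0$ has compact support, then \eqref{HR2} also holds.
\end{thm}

\begin{rmk}
Since $2\sigma^2\le1$, the kernel $\phi_\mu$ has mass at most $\sigma^2/e^8<1/10$ outside $[-\mu^{1/2}Q,\mu^{1/2}Q]$. So \eqref{narrow} holds for all $\mu\le10^{-2}/Q^2$, and in particular for $\mu\le10^{-9}\sigma^2/Q^2$.
\end{rmk}

The proof in \cite{ABP} first bounds $u$ at large times by a constant independent of $u_0$. It then repeatedly shrinks an interval containing the values of $u$, using three lemmas of localised Feynman-Kac estimates. We use the same results \eqref{HR1} and \eqref{HR2} of Hamel and Ryzhik, but replace both steps by one computation for solutions defined for all times. The price is that we obtain no explicit waiting time.

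Passing to such solutions is a standard device. The closest use we know is by Hamel and Henderson \cite[Section 2.3.2]{HH}, who follow Salako and Shen and treat a model with non-local advection by a pointwise maximum principle. The Gaussian comparison used for \eqref{shift} below also appears in \cite{Pen} and \cite[Lemma 2.3]{ABP}.

\subsection{Branching Brownian motion with decay of mass}

This model was introduced in \cite{AP}. Start a branching Brownian motion, with binary branching at rate $1$, from particles at $x_1,\dots,x_k$ with masses $m_1,\dots,m_k$. Write $X_i(t)$, $i\le N(t)$, for the positions at time $t$. Write $(X_{i,t}(s))_{s\le t}$ for the ancestral path of particle $i$, and $j(i)$ for the index of its initial ancestor. The masses are determined by
\[
M_i(t)=m_{j(i)}\exp\Big(-\int_0^t\zeta(s,X_{i,t}(s))\,ds\Big),\qquad
\zeta(t,x)=\frac1{2\mu^{1/2}}\sum_{i:\,0<|X_i(t)-x|<\mu^{1/2}}M_i(t).
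\]
The mass density at scale $\delta>0$ is
\[
z_\delta(t,x)=\frac1{2\delta}\sum_{i:\,|X_i(t)-x|<\delta}M_i(t).
\]
For a fixed $C\ge2$ and some $m\in(0,1]$, we assume that
\begin{gather}
0<m_j\le m\ \text{ and }\ |x_j|\le m^{-C}\ \text{ for all }j\le k,\tag{H1}\label{H1}\\
\sup_{x\in\R}z_{m^{1/2}}(0,x)\le C.\tag{H2}\label{H2}
\end{gather}

\begin{thm}[Hydrodynamic limit]\label{thm:hydro}
Let $\mu>0$, $T<\infty$ and $n\in\N$. There are constants $C_1=C_1(C,T,\mu)$ and $K_1=K_1(C,T,\mu,n)$ with the following property. If \eqref{H1} and \eqref{H2} hold, and $u$ solves \eqref{pde} with $\phi(y)=\frac12\I{|y|\le1}$ and $u_0=z_{m^{1/4}}(0,\cdot)$, then
\[
\Prob\Big\{\sup_{t\le T,\,x\in\R}|z_{m^{1/4}}(t,x)-u(t,x)|\ge C_1m^{1/4}\Big\}\le K_1m^n .
\]
\end{thm}

This is \cite[Theorem 1.5]{ABP} without the additional hypothesis $k\le e^{Cm^{-2}}$. We keep two ideas from that paper: the comparison with masses that decay at rate $\phi_\mu\ast u$, and the use of Gronwall's lemma. Most of the work there goes into controlling the comparison system. It requires a pointwise concentration bound, separate continuity estimates for the particles and for $u$, and a separate treatment of large $|x|$. We replace these by one bracketing argument, of the kind used for uniform laws of large numbers by Blum \cite{Blum} and DeHardt \cite{DeH}.

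\subsection{Structure of the article}
Theorem~\ref{thm:front} is proved in Section~\ref{sec:front} and Theorem~\ref{thm:hydro} in Section~\ref{sec:hydro}. The two sections are independent, and neither invokes a result of \cite{ABP}. We do not revisit the large-time results for the particle system in that paper. Throughout, $B$ is a standard Brownian motion started at $0$.

\section{Proof of Theorem~\ref{thm:front}}\label{sec:front}

Write $\psi=\phi_\mu$. By an \emph{entire solution} we mean a bounded classical solution of $\partial_tu=\frac12\Delta u+u(1-\psi\ast u)$ on $\R\times\R$. The theorem rests on the following result.

\begin{prop}[Liouville theorem]\label{prop:liouville}
Under \eqref{narrow}, the only entire solution with $\inf u>0$ is $u\equiv1$.
\end{prop}

We shall twice use a standard compactness fact: \emph{uniformly bounded solutions $u_n$ on $(-T_n,\infty)\times\R$, with $T_n\to\infty$, have a subsequence converging locally uniformly to an entire solution.} Indeed, the reaction terms are uniformly bounded, so interior parabolic estimates give uniform H\"older bounds on $u_n$, and hence on $\psi\ast u_n$, for $t\ge1-T_n$. Schauder estimates then give compactness in $C^{1,2}_{\mathrm{loc}}$. The convolution passes to the limit by dominated convergence.

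We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Only the first statement needs proof. Fix $c'\in(c,\sqrt2)$, and let $t_n\to\infty$ and $|x_n|\le ct_n$. For each fixed $(t,x)$ we have $|x_n+x|\le c'(t_n+t)$ for large $n$. By \eqref{HR1}, the translates $u(t_n+\cdot,x_n+\cdot)$ are uniformly bounded, and each of their subsequential limits is an entire solution with positive infimum. By Proposition~\ref{prop:liouville}, each limit equals $1$. Hence $u(t_n,x_n)\to1$.
\end{proof}

\begin{rmk}
Suppose that $\liminf_{t\to\infty}\inf_{|x|\le r(t)}u(t,x)>0$, where $r(t+s)-r(t)$ stays bounded as $t\to\infty$ for each $s$. The same argument gives $u\to1$ uniformly on $|x|\le r(t)-h(t)$ whenever $h(t)\to\infty$. The refinements \cite[Theorems 1.3 and 1.4]{ABP} therefore follow from Proposition~\ref{prop:liouville} and the front estimates of Penington \cite{Pen} on which they are based.
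\end{rmk}

\subsection{Proof of Proposition~\ref{prop:liouville}}

The idea is that $u$ is close to its extreme value on average along a Brownian motion run backwards in time from an extremum. Since $\psi$ is narrow, so is $\psi\ast u$. On average the reaction term then pushes $u$ towards $1$, so the extreme value cannot be reached.

Suppose that $a:=\sup|u-1|>0$. Translate $u$ along a sequence of points at which $|u-1|\to a$ and pass to a limit. This preserves the bounds $|u-1|\le a$ and $\inf u>0$, so we may assume that
\[
U:=u(0,0)\in\{1-a,\,1+a\},\qquad U>0 .
\]
Let $w=U-u$ if $U=1+a$, and $w=u-U$ if $U=1-a$. In both cases $w=|u-U|\in[0,2a]$, $w(0,0)=0$, and $(\partial_t-\frac12\Delta)w=u\,(a-\psi\ast w)$. Since $|a-\psi\ast w|\le a$, it follows that
\begin{equation}\label{w}
(\partial_t-\tfrac12\Delta)w\ge U(a-\psi\ast w)-aw .
\end{equation}
For $s\ge0$ write $\av f_s=\E f(-s,B(s))$. For $f=u$ and $f=w$, It\^o's formula gives
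\begin{equation}\label{ito}
\tfrac{d}{ds}\av f_s=-\av{(\partial_t-\tfrac12\Delta)f}_s .
\end{equation}

We need two estimates. For the first, let $\kappa=\min(a,1)$. Since $-\kappa\le\psi\ast u-1\le a$, applying \eqref{ito} to $u$ gives $Ue^{-\kappa s}\le\av u_s\le Ue^{as}$. If $U=1+a$, then $\av w_s\le U(1-e^{-\kappa s})$. If $U=1-a$, then $a=\kappa$ and $\av w_s\le U(e^{\kappa s}-1)$. In either case $\av w_s\le\frac32U\kappa s$ for $s\le1/6$. As $(U+a)\kappa\le(1+2a)\kappa\le3a$, we obtain
\begin{equation}\label{small}
(U+a)\av w_s\le\tfrac92\,Uas\qquad\text{for }0\le s\le\tfrac16 .
\end{equation}

For the second, the total variation distance between $B(s)-y$ and $B(s)$ equals $\Prob\{|B(s)|\le|y|/2\}$, which is at most $\min(1,|y|/\sqrt{2\pi s})$. Since $w$ takes values in $[0,2a]$, splitting the integral at $|y|=1/10$ and using \eqref{narrow} gives
\begin{equation}\label{shift}
\av{\psi\ast w}_s-\av w_s\le2a\int\psi(y)\min\Big(1,\frac{|y|}{\sqrt{2\pi s}}\Big)dy\le\frac a5\Big(1+\frac1{\sqrt{2\pi s}}\Big).
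\end{equation}

Combining \eqref{w}--\eqref{shift}, for $0<s\le1/6$ we have
\[
-\frac d{ds}\av w_s\ge Ua-U\big(\av{\psi\ast w}_s-\av w_s\big)-(U+a)\av w_s
\ge Ua\Big(\frac45-\frac1{5\sqrt{2\pi s}}-\frac{9s}2\Big).
\]
The mean of the last bracket over $(0,1/6)$ is $\frac45-\frac25\sqrt{3/\pi}-\frac38>\frac1{40}$. Therefore $\av w_{1/6}<\av w_0=0$, which contradicts $w\ge0$. \qed

\section{Proof of Theorem~\ref{thm:hydro}}\label{sec:hydro}

Let $\delta=m^{1/4}$, $z=z_\delta$, $\rho(y)=\frac1{2\delta}\I{|y|<\delta}$ and $V=\phi_\mu\ast u$. We write $\lesssim$ for an inequality that holds up to a factor depending only on $C$, $T$ and $\mu$.

An interval $I$ with $|I|\ge\delta^2$ is covered by at most $2|I|/\delta^2$ open intervals of length $2\delta^2$. So \eqref{H2} gives
\begin{equation}\label{mass}
\sum_jm_j\I{x_j\in I}\le4C|I|\qquad\text{whenever }|I|\ge\delta^2 .
\end{equation}
In particular $u_0\le4C$. Hence, for $t\le T+1$, both $u$ and $V$ take values in $[0,\Lambda]$, where $\Lambda=4Ce^{T+1}$, and $V(t,\cdot)$ is Lipschitz with constant $\Lambda/(2\mu^{1/2})$.

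For a path $f$, let $W_t(f)=\exp(-\int_0^tV(s,f(s))\,ds)$. Following \cite{ABP}, define the comparison masses and their density by
\[
L_i(t)=m_{j(i)}W_t(X_{i,t}),\qquad \tilde z(t,x)=\sum_{i\le N(t)}L_i(t)\,\rho(x-X_i(t)).
\]
Since $V$ is deterministic, different initial particles contribute independently to $\tilde z$.

\begin{prop}\label{prop:key}
Outside an event of probability at most $K_1(C,T,\mu,n)\,m^n$,
\[
\sup_{t\le T,\,x\in\R}|\tilde z(t,x)-u(t,x)|\lesssim\delta .
\]
\end{prop}

We first show how this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
Work on the event where the bound of Proposition~\ref{prop:key} holds, and take $t\le T$. Then $\tilde z\lesssim1$. Since $M_i(t)\le m_{j(i)}\le e^{\Lambda T}L_i(t)$, also $z\lesssim1$. Thus
\[
\mathcal E(t):=\sup_{s\le t,\,x\in\R}|z(s,x)-u(s,x)|
\]
is bounded and non-decreasing.

The functions $\zeta$ and $\phi_\mu\ast z$ are obtained by convolving $\sum_iM_i(t)\delta_{X_i(t)}$ with the kernels $\frac12\mu^{-1/2}\I{0<|y|<\mu^{1/2}}$ and $\phi_\mu\ast\rho$ respectively. These kernels take values in $[0,\frac12\mu^{-1/2}]$, and they agree except at distance less than $\delta$ from one of the points $0,\pm\mu^{1/2}$. Hence $|\zeta-\phi_\mu\ast z|\le3\mu^{-1/2}\delta\sup_xz(t,x)\lesssim\delta$, and so
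\[
|\zeta(t,x)-V(t,x)|\lesssim\delta+\mathcal E(t).
\]
Since $y\mapsto e^{-y}$ is $1$-Lipschitz on $[0,\infty)$ and $m_{j(i)}\lesssim L_i(t)$,
\[
|M_i(t)-L_i(t)|\lesssim L_i(t)\Big(\delta+\int_0^t\mathcal E(s)\,ds\Big).
\]
Multiply by $\rho(x-X_i(t))$ and sum over $i$. Using $\tilde z\lesssim1$ and $|\tilde z-u|\lesssim\delta$, we get $\mathcal E(t)\lesssim\delta+\int_0^t\mathcal E(s)\,ds$. Gronwall's lemma gives $\mathcal E(T)\lesssim\delta$.
\end{proof}

Proposition~\ref{prop:key} is the combination of the two lemmas below. Both use the following description of branching Brownian motion. The number $N_j(t)$ of descendants at time $t$ of the initial particle $j$ is geometric with mean $e^t$. Given the genealogy, including the branching times, the ancestral path of each of these descendants has the law of $x_j+B$.

\subsection{Proof of Proposition~\ref{prop:key}: the mean}

\begin{lem}\label{lem:mean}
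For $t\le T$ and $x\in\R$, we have $|\E\tilde z(t,x)-u(t,x)|\lesssim\delta$.
\end{lem}

\begin{proof}
The two functions agree at $t=0$, so take $t>0$. Let $g\ge0$ be measurable, and let $Y$ have density $\rho$ and be independent of $B$. The Feynman-Kac formula and time reversal give
\[
\int g(x)u(t,x)\,dx=e^t\int u_0(y)\,\E\big[W_t(y+B)\,g(y+B(t))\big]\,dy .
\]
Since $u_0=\sum_jm_j\rho(\cdot-x_j)$, this is the first of the identities
\begin{align*}
\int g(x)\,u(t,x)\,dx&=e^t\sum_jm_j\,\E\big[W_t(x_j+Y+B)\,g(x_j+Y+B(t))\big],\\
\int g(x)\,\E\tilde z(t,x)\,dx&=e^t\sum_jm_j\,\E\big[W_t(x_j+B)\,g(x_j+Y+B(t))\big].
\end{align*}
The second follows by conditioning on the genealogy. As $|Y|<\delta$, the ratio of the two weights lies in $[e^{-A\delta},e^{A\delta}]$, where $A=T\Lambda/(2\mu^{1/2})$. Hence $e^{-A\delta}u\le\E\tilde z\le e^{A\delta}u$ for almost every $x$, and so for every $x$ by continuity. Since $u\le\Lambda$, the lemma follows.
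\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}: the fluctuations}

We use Rosenthal's inequality \cite{Ros}: if $p\ge2$ and $\xi_1,\dots,\xi_k$ are independent and centred, then
\[
\E\Big|\sum_j\xi_j\Big|^p\le c_p\Big(\Big(\sum_j\E\xi_j^2\Big)^{p/2}+\sum_j\E|\xi_j|^p\Big),
\]
where $c_p$ depends only on $p$.

\begin{lem}\label{lem:fluct}
Outside an event of probability at most $K_1(C,T,\mu,n)\,m^n$,
\[
\sup_{t\le T,\,x\in\R}|\tilde z(t,x)-\E\tilde z(t,x)|\lesssim\delta .
\]
\end{lem}

\begin{proof}
Cover $[0,T]\times\R$ by the cells $D=[t_0,t_1]\times[y,y+\delta^2]$, where $t_0\in m\Z\cap[0,T]$, $t_1=t_0+m$ and $y\in\delta^2\Z$.

\smallskip\noindent\emph{The brackets.} Fix a cell. For $i\le N(t_1)$ put
\begin{gather*}
\ell_i=m_{j(i)}W_{t_0}(X_{i,t_1}),\qquad d_i=|X_{i,t_1}(t_0)-y|,\\
\omega_i=\delta^2+\sup_{t_0\le s\le t_1}|X_{i,t_1}(s)-X_{i,t_1}(t_0)|.
\end{gather*}
Let $J$ be the set of those $i\le N(t_1)$ that were born by time $t_0$, and define
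\[
S^+=\sum_{i\le N(t_1)}\ell_i\I{d_i<\delta+\omega_i},\qquad
S^-=e^{-\Lambda m}\sum_{i\in J}\ell_i\I{d_i<\delta-\omega_i}.
\]
Then
\begin{equation}\label{bracket}
S^-\le2\delta\,\tilde z(t,x)\le S^+\qquad\text{for all }(t,x)\in D .
\end{equation}
Indeed, a particle counted in $S^-$ is alive at time $t$, lies within distance $\delta$ of $x$, and has comparison mass at least $e^{-\Lambda m}\ell_i$. In the other direction, distinct particles counted in $\tilde z(t,x)$ have distinct descendants at time $t_1$. Each such descendant $i$ is counted in $S^+$, and $\ell_i$ is at least the comparison mass of its ancestor at time $t$.

\smallskip\noindent\emph{Their means.} Let $\omega=\delta^2+\sup_{t_0\le s\le t_1}|B(s)-B(t_0)|$. This is independent of $(B(s))_{s\le t_0}$, and $\E\omega\lesssim\delta^2$ because $m^{1/2}=\delta^2$. For $b\in\R$ put
\[
G(b)=e^{t_0}\sum_jm_j\,\E\big[W_{t_0}(x_j+B)\I{|x_j+B(t_0)-y|<b}\big].
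\]
On average each initial particle has $e^{t_0+m}$ descendants at time $t_1$, of which $e^{t_0-m}$ belong to $J$. Therefore
\[
\E S^+=e^m\,\E G(\delta+\omega),\qquad \E S^-=e^{-(\Lambda+1)m}\,\E G(\delta-\omega).
\]
Bounding $W_{t_0}$ by $1$ and applying \eqref{mass} conditionally on $B(t_0)$ gives $G(\delta+b)\lesssim\delta+b$ and $G(\delta+b)-G(\delta-b)\lesssim b$ for $b\ge\delta^2$. Hence
\begin{equation}\label{gap}
\E S^+-\E S^-\lesssim m\delta+\E\omega\lesssim\delta^2 .
\end{equation}
Call $D$ \emph{good} if $|S^\pm-\E S^\pm|\le\delta^2$ for both signs. On a good cell, \eqref{bracket} places both $2\delta\tilde z$ and $2\delta\E\tilde z$ in the interval $[\E S^--\delta^2,\E S^++\delta^2]$. So $|\tilde z-\E\tilde z|\lesssim\delta$ there, by \eqref{gap}. It remains to bound the probability that some cell is not good.

\smallskip\noindent\emph{Their concentration.} Let $p=8(n+C+2)$, and write $\lesssim_p$ when the constant may also depend on $p$. Put
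\[
\pi_j=\Prob\{|x_j+B(t_0)-y|<\delta+\omega\},\qquad \lambda_D=\sum_jm_j\pi_j .
\]
By \eqref{mass}, applied conditionally on $B$, we have $\lambda_D\lesssim\delta$.

Let $S$ be either $S^+$ or $S^-$. Grouping its terms by initial ancestor gives $S=\sum_jm_jR_j$, where the $R_j$ are independent. Moreover $0\le R_j\le\Gamma_j$, where $\Gamma_j\le N_j(t_1)$ counts the descendants $i$ of $j$ with $d_i<\delta+\omega_i$. Conditioning on the genealogy, for $q\in\{2,p\}$,
\[
\E R_j^q\le\E\big[N_j(t_1)^{q-1}\Gamma_j\big]=\E\big[N_j(t_1)^q\big]\,\pi_j\lesssim_p\pi_j .
\]
Since $m_j\le m=\delta^4$, Rosenthal's inequality for $\xi_j=m_j(R_j-\E R_j)$ gives
\[
\E|S-\E S|^p\lesssim_p(m\lambda_D)^{p/2}+m^{p-1}\lambda_D\lesssim_p\lambda_D\,\delta^{5p/2-1}.
\]
By Markov's inequality, $\Prob\{D\text{ is not good}\}\lesssim_p\lambda_D\,\delta^{p/2-1}$.

Because of the factor $\lambda_D$, this bound can be summed over all the cells. For fixed $t_0$ and $j$,
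\[
\sum_{y\in\delta^2\Z}\pi_j\le\E\big[2(\delta+\omega)\delta^{-2}+1\big]\lesssim\delta^{-1}.
\]
There are at most $1+T/m$ values of $t_0$, and $\sum_jm_j\le8Cm^{-C}$ by \eqref{H1} and \eqref{mass}. Thus $\sum_D\lambda_D\lesssim m^{-C-1}\delta^{-1}$, and
\[
\Prob\{\text{some cell is not good}\}\lesssim_p m^{-C-1}\delta^{p/2-2}=m^{n+1/2}\le m^n .\qedhere
\]
\end{proof}

\end{document}
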